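\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,dsfont}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\overline{\varrho}}
\newcommand{\bt}{\overline{\vartheta}}
\newcommand{\bp}{\overline{p}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vU}{{\bf U}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vN}{{\bf N}}
\newcommand{\ez}{{\bf e}_3}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
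\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ess}{\one_{\rm ess}}
\newcommand{\res}{\one_{\rm res}}
\newcommand{\rres}{\varrho_{\rm res}}
\newcommand{\ul}[1]{[\![#1]\!]}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf Exponential synchronization of weak solutions\\ to the compressible Rayleigh--B\'enard problem\\ by continuous data assimilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
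\maketitle

\begin{abstract}
We study the nudging algorithm of Feireisl and Neves for the 3-D Navier--Stokes--Fourier system in a rotating cylinder. At a fixed small Mach number, every weak solution of the nudged system converges exponentially to the observed weak solution, provided the two have the same mass. The initial data may be large and ill prepared, and velocity measurements alone are sufficient. We also bound the forecast error after a finite observation period.
\end{abstract}

\section{Introduction}

In continuous data assimilation one runs a copy of a model with an added feedback, or \emph{nudging}, term built from coarse measurements of an unknown solution. The procedure goes back to Hoke and Anthes \cite{HA}. For the 2-D Navier--Stokes system, Azouani, Olson and Titi \cite{AOT} proved that a fixed finite number of measurements drives the error to zero exponentially fast. Farhat, Jolly and Titi \cite{FJT} showed that in 2-D B\'enard convection it is enough to measure the velocity. Biswas and Price \cite{BP} treated 3-D incompressible flows under a condition on the observed data.

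The known results for compressible convection are weaker. Feireisl and Neves \cite{FN} consider weak solutions with well prepared data on a bounded time interval. They obtain an error below a given tolerance once the gain, the resolution, the Mach number and the accuracy of the preparation have all been adjusted to that tolerance. Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} assimilate the data into the incompressible limit system instead, again for well prepared data and finite times. For the barotropic system, Feireisl \cite{F} needs no smallness of the Mach number, but his observed solution is regular and the density is nudged as well. In each of these works the error bound is a positive number when the parameters are fixed. Our goal is to prove convergence to zero, with all parameters fixed, in the setting of \cite{FN}.

\subsection{Problem formulation}

Let $\Omega=B\times(0,1)$, where $B\subset R^2$ is a disc centred at the origin. Write $x=(x_h,x_3)$, and let $F=-x_3+|x_h|^2$ be the potential of gravity and the centrifugal force. The state $W=(\vr,\vt,\vu)$ consists of the density, the temperature and the velocity. It obeys the scaled \emph{Navier--Stokes--Fourier} (NSF) system with a force $\Phi=(\vf,g)$,
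\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{n1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac{\nabla p}{\ep^2}+\frac{\ez\times\vr\vu}{\sqrt\ep}&=\Div\bS+\frac{\vr\nabla F}{\ep}+\vf,\label{n2}\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\nabla\vt)&=\ep^2\bS:\nabla\vu-p\Div\vu+\ep\vt g.\label{n3}
\end{align}
Here $\ep$ is the Mach number, $p=p(\vr,\vt)$, $e=e(\vr,\vt)$, and
\[
\bS=\bS(\vt,\nabla\vu)=\mu(\vt)\big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I\big)+\eta(\vt)\Div\vu\,\mathbb I .
\]
We fix reference values $\br,\bt>0$ and a function $\vt_B\in W^{2,\infty}(\Omega)$. The boundary conditions are
\begin{equation}\label{bc}
\vt|_{\partial\Omega}=\bt+\ep\vt_B,\qquad \vu|_{\partial B\times(0,1)}=0,\qquad
\vu\cdot{\bf n}=0,\ \ (\bS{\bf n})\times{\bf n}=0\ \text{ for }x_3=0,1 .
\end{equation}

\subsection{Continuous data assimilation problem}

Let $-\infty<T^-\le0<T\le T^+\le\infty$. The \emph{observed solution} $W$ solves \eqref{n1}--\eqref{bc} in $(T^-,T^+)$ with $\Phi=0$. The \emph{synchronized solution} $\wt W=(\wt\vr,\wt\vt,\wt\vu)$ solves the same problem in $(0,T^+)$ with the force
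\begin{equation}\label{nud}
\wt\Phi=-\one_{t<T}\Big(\Lambda I_\delta[\wt\vu-\vu],\ \Lambda' I_\delta\Big[\frac{\wt\vt-\vt}{\ep}\Big]\Big),\qquad \Lambda'\in\{0,\Lambda\}.
\end{equation}
The interpolant $I_\delta$ is an orthogonal projection in $L^2(\Omega)$, acting componentwise, such that
\begin{equation}\label{int}
\|v-I_\delta v\|_{L^2(\Omega)}\le\delta\|v\|_{W^{1,2}(\Omega)}.
\end{equation}
It may have finite rank. The choice $\Lambda'=\Lambda$ is the algorithm of \cite{FN}, and $\Lambda'=0$ uses the velocity only.

Comparing $W$ and $\wt W$ with solutions of the limit system, as in \cite{FN,FGS}, leaves an error depending on $\ep$. We compare both of them with a single strong solution $V$ of the \emph{compressible} system. The proof of Theorem \ref{main} has four steps.

\begin{itemize}
\item We estimate strong solutions with a bounded time derivative uniformly in $\ep$.
\item We divide the difference of a weak and a strong solution by its own size, which may be arbitrarily small, and show that the quotient converges strongly as $\ep\to0$. The walls remove the acoustic and inertial waves, so the data need no preparation.
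\item We construct a global strong solution $V$, driven by finitely many time--filtered modes of $W$, such that $W-V$ decays exponentially.
\item We show that $\wt W-V$ decays as long as the nudging is active.
\end{itemize}

Several ingredients have known sources. Tracking a weak solution by a regular nudged one is the idea of \cite{BP}. The relative energy method for the NSF system is due to Feireisl and Novotn\'y \cite{FNws}, and the limit system was identified by Fanelli and Feireisl \cite{FF}. Damping of acoustic waves by a no--slip wall was established by Desjardins, Grenier, Lions and Masmoudi \cite{DGLM}; see Jiang and Masmoudi \cite{JM} for the role of thermal layers, and Bresch, Desjardins and G\'erard-Varet \cite{BDG} for rotating fluids in a cylinder. We use a compactness argument in place of boundary layer expansions.

Section \ref{S2} contains the hypotheses and the main result, and Section \ref{S3} the relative energy inequality. The four steps above occupy Sections \ref{S4}--\ref{S7}.

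\section{Preliminaries, main results}\label{S2}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q$ and $W^{k,q}$ in the space variable, and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega)$. A bar denotes evaluation at $(\br,\bt)$. The constants $c,C,c_0,c_1,\dots$ depend only on $\Omega$, $\br$, $\bt$ and the constitutive relations, unless further arguments are shown.

\subsection{Hypotheses imposed on constitutive relations}

The pressure, the internal energy and the entropy are
\begin{equation}\label{h1}
p=\vt^{\frac52}P\Big(\frac{\vr}{\vt^{3/2}}\Big)+\frac{a_{\rm r}}3\vt^4,\quad
\vr e=\frac32\vt^{\frac52}P\Big(\frac{\vr}{\vt^{3/2}}\Big)+a_{\rm r}\vt^4,\quad
s=\mathcal S\Big(\frac{\vr}{\vt^{3/2}}\Big)+\frac{4a_{\rm r}\vt^3}{3\vr},
\end{equation}
where $a_{\rm r}>0$, $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{h2}
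0<-y\mathcal S'(y)=\frac32\,\frac{\frac53P(y)-yP'(y)}{y}\le C,\qquad \lim_{y\to\infty}\mathcal S(y)=0,\qquad \liminf_{y\to\infty}\frac{P(y)}y>0 .
\end{equation}
The transport coefficients belong to $C^1[0,\infty)$ and satisfy, for some $\beta>6$,
\begin{equation}\label{h3}
\mu\ge c(1+\vt),\quad|\mu'|\le C,\quad 0\le\eta\le C(1+\vt),\quad c(1+\vt^\beta)\le\kappa\le C(1+\vt^\beta).
\end{equation}
These are the hypotheses of \cite{FN}, with one addition: we require $P\in C^2(0,\infty)$, as is customary in weak--strong stability theory \cite{FNws}.

The function $P(y)/y^{5/3}$ decreases to a limit $p_\infty$, and $P(y)\le p_\infty y^{5/3}+\frac23y\mathcal S(y)$. Hence $p_\infty>0$. It follows that $1+p$ and $1+\vr e$ are both comparable to $1+\vr^{5/3}+\vt^4$. Moreover $p_\vr>0$, $s_\vt>0$, and
\begin{equation}\label{h4}
0\le\vr s\le C(1+\vr+\vt^3),\qquad 0<p_\vt\le C(\vr+\vt^3),\qquad s_\vr=-p_\vt/\vr^2 .
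\end{equation}

\subsection{Weak solutions}

\begin{Definition}\label{weak}
Let $\Phi\in L^2_{\rm loc}(L^2)$. We call $W$ a \emph{weak solution} if the following holds on bounded time intervals.
\begin{itemize}
\item We have $\vr\ge0$, $\vt>0$, the functions $\vr^{5/3}$, $\vt^4$, $\vr|\vu|^2$ belong to $L^\infty(L^1)$, and $\vu$, $\vt^{\beta/2}$, $\log\vt$ belong to $L^2(W^{1,2})$. The conditions \eqref{bc} that do not involve $\bS$ hold for the traces.
\item Equation \eqref{n1} holds weakly for test functions that are $C^1$ up to the boundary. So does \eqref{n2}, for test functions that vanish on the lateral wall and are tangent to the lids.
\item There is a measure $\varsigma\ge\ep^2\vt^{-1}\bS:\nabla\vu+\kappa\vt^{-2}|\nabla\vt|^2$ on the closed space--time cylinder such that, in the sense of distributions,
\[
\partial_t(\vr s)+\Div(\vr s\vu)-\Div(\kappa\vt^{-1}\nabla\vt)=\varsigma+\ep g .
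\]
\item For every positive $\Theta\in C^1$ with $\Theta|_{\partial\Omega}=\bt+\ep\vt_B$, the ballistic energy inequality
\begin{multline*}
\ddt\int_\Omega\Big(\frac{\ep^2}2\vr|\vu|^2+\vr e-\Theta\vr s\Big)+\int_{\overline\Omega}\Theta\,{\rm d}\varsigma\\
\le\int_\Omega\Big((\ep\vr\nabla F+\ep^2\vf)\cdot\vu+\ep(\vt-\Theta)g-\vr s(\partial_t\Theta+\vu\cdot\nabla\Theta)+\frac\kappa\vt\nabla\vt\cdot\nabla\Theta\Big)
\end{multline*}
holds weakly in time.
\end{itemize}
The initial data enter all these relations through test functions that need not vanish at the initial time.
\end{Definition}

This is the class used in \cite{FN}; for existence see \cite{CF} and \cite[Section 5]{FN}. Given $V=(r,\Theta,\vU)$, we mark evaluation at $V$ by a hat and define the \emph{relative energy}
\[
\cE(W|V)=\int_\Omega E,\qquad E=\frac12\vr|\vu-\vU|^2+\frac1{\ep^2}\Big[\vr e-\Theta\vr s-\vr\Big(\hat e-\Theta\hat s+\frac{\hat p}r\Big)+\hat p\Big].
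\]

\subsection{Main results}

\begin{Theorem}[\bf Exponential tracking]\label{main}
Assume \eqref{h1}--\eqref{h3}. There is a constant $c_\star>0$ with the following property. For every $M\ge1$ there is $\Lambda_0(M)$, and for every $\Lambda\ge\Lambda_0$ there is $\ep_0(M,\Lambda)>0$, such that the assertion below holds whenever
\[
0<\ep\le\ep_0,\qquad\Lambda\delta^2\le c_\star,\qquad\|\vt_B\|_{2,\infty}\le M .
\]
Let $W$ and $\wt W$ be any observed and synchronized weak solutions whose initial data satisfy
\begin{equation}\label{data}
\cE(W|\br,\bt,0)(T^-)\le M,\qquad\cE(\wt W|\br,\bt,0)(0)\le M .
\end{equation}
Let $\fm=\ep^{-1}\fint_\Omega(\wt\vr-\vr)$, which does not depend on time. Then, for a.a. $t\in(0,T^+)$,
\begin{equation}\label{track}
\Big\|\frac{\wt\vr-\vr}\ep\Big\|_{\frac53}+\Big\|\frac{\wt\vt-\vt}\ep\Big\|_2+\|\wt\vr\wt\vu-\vr\vu\|_{\frac54}\le C_\star e^{C_\star(t-T)^+}\Big(e^{-\gamma\min\{t,T\}}+|\fm|\Big),
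\end{equation}
where
\begin{itemize}
\item[(i)] $\gamma=c_\star\Lambda$ and $C_\star=C_\star(M)$ if $\Lambda'=\Lambda$;
\item[(ii)] $\gamma=c_\star$ and $C_\star=C_\star(M,\Lambda)$ if $\Lambda'=0$.
\end{itemize}
No constant depends on $\ep$, $\delta$, $I_\delta$, $T^-$, $T$ or $T^+$.
\end{Theorem}

For equal masses and $T=\infty$, the error tends to zero exponentially at fixed $\ep$, $\Lambda$ and $\delta$. Condition \eqref{data} allows sound waves, three--dimensional velocities of size one, and small vacuum regions.

The well prepared data of \cite{FN} satisfy \eqref{data}, and $|\fm|\le Cd$ for them, where $d$ is the accuracy of the preparation and the limit densities have zero mean. So, under \eqref{h1}--\eqref{h3}, the tracking theorem of \cite{FN} follows from (i) by taking $\Lambda$ large. Part (ii) also shows that finitely many velocity functionals are determining: two unforced weak solutions as in the theorem, with equal masses and $I_\delta\vu=I_\delta\wt\vu$ for $t>0$, approach each other exponentially.

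\begin{Remark}
The term $|\fm|$ cannot be dropped, since mass is conserved. The threshold $\ep_0$ in (i) has to depend on $\Lambda$, see Remark \ref{sharp}. Our $\ep_0$ comes from compactness and is not explicit. We make no claim for Mach numbers of order one.
\end{Remark}

\section{Relative energy}\label{S3}

\subsection{Linear theory}

Reflect scalars and horizontal components evenly, and vertical components oddly, across the lids. A velocity in $W^{2,q}(\Omega)$ satisfying \eqref{bc} becomes an element of $W^{2,q}\cap W^{1,q}_0(\mathcal O)$, where $\mathcal O=B\times(R/2\mathbb Z)$ has a smooth boundary. For the Dirichlet Laplacian in $\Omega$ we use the odd reflection. Put $\cL\vU=\Div\bS(\bt,\nabla\vU)$. We use the following classical facts, with $1<p,q<\infty$.

\begin{itemize}
\item In $\mathcal O$, the Dirichlet problems for $\Delta$, for $\cL+z\nabla\Div$ with ${\rm Re}\,z\ge0$, and for the Stokes system with a prescribed divergence of zero mean are uniquely solvable, with the usual $W^{k+2,q}$ estimates \cite{ADN,Galdi}.
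\item The Dirichlet problems for $\partial_t-\Delta$ and $\partial_t-\cL$ have maximal $L^p(L^q)$ regularity \cite{DHP}. This persists under perturbations of the coefficients that are small in $L^\infty$.
\item There is a right inverse $\mathcal B$ of the divergence in $\Omega$, defined on functions of zero mean and ranging in $W^{1,q}_0$, such that $\|\mathcal Bv\|_{1,q}\le C(q)\|v\|_q$. Moreover $\|\mathcal B\Div{\bf g}\|_q\le C(q)\|{\bf g}\|_q$ if ${\bf g}\cdot{\bf n}=0$ in the weak sense \cite{GHH}.
\end{itemize}

\subsection{Regular solutions}

Fix $M$. Following Hopf, we multiply $\vt_B$ by a cut--off equal to one near $\partial\Omega$. We may then assume that $\|\vt_B\|_3$ is below a small constant specified in Lemma \ref{bound}, while $\|\vt_B\|_{2,\infty}\le C(M)$. Define $V_*=(r_*,\Theta_*,0)$ by
\[
\Theta_*=\bt+\ep\vt_B,\qquad p(r_*,\Theta_*)=\bp+\ep(\br F+{\rm const}),
\]
with the constant chosen so that $V_*$ has the mass of the observed solution. For small $\ep$, the function $\cR_*=(r_*-\br)/\ep$ is bounded in $W^{1,\infty}$ by $C(M)$. The state $V_*$ is a stationary solution with the force
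\[
\Phi_*=\big(-\cR_*\nabla F,\ -\Theta_*^{-1}\Div(\kappa(\Theta_*)\nabla\vt_B)\big),\qquad\|\Phi_*\|_\infty\le C(M).
\]

A \emph{strong solution} on $(-\infty,t_1]$ is a solution $V=(r,\Theta,\vU)=(\br+\ep\cR,\bt+\ep\cT,\vU)$ of \eqref{n1}--\eqref{bc}, with a force $\hat\Phi=(\hat\vf,\hat g)$, such that $V=V_*$ for $t\le0$ and, locally in time,
\[
r\in C(W^{1,5})\cap C^1(L^5),\qquad \Theta,\vU\in\mathbb E:=L^6(W^{2,5})\cap W^{1,6}(L^5).
\]
The space $\mathbb E$ is compactly embedded in $C(C^1(\overline\Omega))$. We write $\vv=(\cR,\cT,\vU)$, $D_t=\partial_t+\vU\cdot\nabla$, and
\[
\ul{f}_{p,X}=\sup_{t\le t_1}\|f\|_{L^p(t-1,t;X)},\qquad\ul f_X=\ul f_{2,X}.
\]

\begin{Definition}
A strong solution is \emph{$K$--regular} if, for a.a. $t\le t_1$,
\begin{gather}
\|\cR\|_{1,5}+\|\cT\|_{1,5}+\|\vU\|_{1,2}+\ep^{\frac35}\|\vU\|_{1,5}\le K,\label{R1}\\
\|\partial_t\vv\|_2+\|\hat\Phi\|_\infty+\|\partial_t\hat\Phi\|_\infty\le K,\label{R2}\\
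\ul b_R\le1,\quad\text{where}\quad b(t)=\|\Div\vU\|_\infty+\ep\|D_t\cT\|_\infty+\ep^{\frac35}\|\vU\|_{2,5}.\label{R3}
\end{gather}
\end{Definition}

From now on $\ep$ is small in terms of $K$ and $M$. The symbols $\lesssim$, $O(\cdot)$, and $o(\cdot)$ as $\ep\to0$, may depend on $K$ and $M$. Interpolation between $L^6$ and $W^{1,5}$ gives $\|\vU\|_\infty\lesssim\ep^{-1/3}$. The state $V_*$ is $C(M)$--regular.

\subsection{Relative energy inequality}

Let $V$ be $K$--regular, and let $W$ be a weak solution with a force $\Phi$. Set $\cE=\cE(W|V)$, $\theta=(\vt-\bt)/\ep$, and
\begin{gather*}
\sigma=\frac{\vr-r}\ep,\quad\tau=\frac{\vt-\Theta}\ep,\quad\vw=\vu-\vU,\quad Z=(\vw,\tau),\quad\vm=\vr\vu-r\vU,\\
\pi=\frac{p-\hat p}\ep=\hat p_\vr\sigma+\hat p_\vt\tau+\ep R_p,\qquad S=\frac{\vr(s-\hat s)}\ep=r(\hat s_\vr\sigma+\hat s_\vt\tau)+\ep R_s,\\
\omega=\frac\vt\Theta,\quad\bX=\nabla\vu-\omega\nabla\vU,\quad{\bf Y}=\frac{\nabla\log\omega}\ep,\quad\Psi=\frac{\log\omega+\omega^{\beta/2}-1}\ep,\quad\cD=\|\nabla\vw\|_2^2+\|\nabla\Psi\|_2^2 .
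\end{gather*}
The \emph{essential set} is $\{|\vr-\br|\le\br/2,\ |\vt-\bt|\le\bt/2\}$, and its complement is the \emph{residual set}. Put $\rres=\res(1+\vr)$. By \cite[Lemma 5.1]{FNbook} and the growth of $\vr e$ and $\vr s$,
\begin{equation}\label{coer}
E\ \text{ is comparable to }\ \vr|\vw|^2+\ess(\sigma^2+\tau^2)+\ep^{-2}\res(1+\vr^{\frac53}+\vt^4),
\end{equation}
with constants independent of $K$ and $M$. Also $|R_p|+|R_s|\le CE$. Directly from the definitions,
\begin{gather*}
|\tau|\le C|\Psi|,\qquad|\nabla\tau|\le C(|\nabla\Psi|+\ep|\Psi||\nabla\cT|),\qquad c|\nabla\Psi|\le\sqrt\kappa|{\bf Y}|\le C|\nabla\Psi|,\\
\sqrt\kappa+\vt^3\le C(1+\ep|\Psi|),\qquad|\kappa-\omega\hat\kappa|\le C\ep|\Psi|\sqrt\kappa ,
\end{gather*}
and $\Psi$ vanishes on $\partial\Omega$. If $\cE\le\ep^{-1/5}$, these bounds and \eqref{h4} give
\begin{equation}\label{norms}
\begin{gathered}
\|\rres\|_q^q\le C\ep^2\cE\quad(1\le q\le\tfrac53),\qquad\|\sigma\|_{\frac53}+\|\tau\|_2+\|\vm\|_{\frac54}\le C\cE^{\frac12},\\
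\|Z\|_{1,2}^2\le C\cD,\qquad\|Z\|_2+\|S\|_{\frac53}\le C\cE^{\frac12}+o(1)\cD^{\frac12}.
\end{gathered}
\end{equation}
Finally, we introduce the non--negative measure
\[
\nu=\Big(\frac\varsigma{\ep^2}-\frac{\bS:\nabla\vu}\vt-\frac{\kappa|\nabla\theta|^2}{\vt^2}\Big)+\frac{\bS(\vt,\bX):\bX}\vt+\kappa|{\bf Y}|^2 .
\]
The first inequality in the next proof shows that $\cE$ coincides a.e. with a function of bounded variation that has no upward jumps. We use its left--continuous representative, with the value given by the data at the initial time.

\begin{Lemma}\label{rel}
If $\cE\le\ep^{-1/5}$ on $[t_0,t]$, then
\begin{equation}\label{REI}
\cE(t)+c\int_{t_0}^t\cD+c\,\nu([t_0,t)\times\overline\Omega)\le\cE(t_0)+\int_{t_0}^t\Big(C(K)(1+b^2)\cE+\langle\Phi-\hat\Phi,Z\rangle\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Use $\Theta$ in the ballistic inequality, $\vU$ in \eqref{n2}, and $\frac12|\vU|^2-\ep^{-2}(\hat e-\Theta\hat s+\hat p/r)$ in \eqref{n1}. These functions are admissible after regularization, since $\vr\vu\in L^\infty(L^{5/4})$ and $\vr s\in L^\infty(L^{4/3})$. Add the results and insert the momentum equation for $V$. The Coriolis and potential forces cancel, and
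\begin{multline*}
[\cE]_{t_0}^t+\iint\frac{\Theta\,{\rm d}\varsigma}{\ep^2}\le\int\langle\Phi,Z\rangle+\iint\Big[\bS:\nabla\vU+\frac\kappa\vt\nabla\theta\cdot\nabla\cT-\frac\vr r(\Div\hat\bS+\hat\vf)\cdot\vw\\
-\vr(\vw\cdot\nabla\vU)\cdot\vw-S\vw\cdot\nabla\cT-\frac1\ep\Big(SD_t\Theta+\frac\sigma rD_t\hat p+\pi\Div\vU\Big)\Big].
\end{multline*}
Since $D_tr=-r\Div\vU$ and $\hat s_\vr=-\hat p_\vt/r^2$, we have
\[
\frac1\ep\Big(SD_t\Theta+\frac\sigma rD_t\hat p+\pi\Div\vU\Big)=\tau\frac{rD_t\hat s}\ep+R_sD_t\Theta+R_p\Div\vU .
\]
The entropy equation for $V$ reads $\ep^{-1}rD_t\hat s=\Theta^{-1}(\Div(\hat\kappa\nabla\cT)+\ep\hat\bS:\nabla\vU)+\hat g$. Integrating by parts and using $\nabla(\tau/\Theta)=\omega{\bf Y}$, we obtain
\begin{multline}\label{raw}
[\cE]_{t_0}^t+\iint\Theta\,{\rm d}\nu+\iint\Big[(\bS(\vt,\nabla\vU)-\hat\bS):\bX+(\kappa-\omega\hat\kappa)\nabla\cT\cdot{\bf Y}\Big]\le\int\langle\Phi-\hat\Phi,Z\rangle\\
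-\iint\Big[\vr(\vw\cdot\nabla\vU)\cdot\vw+S\vw\cdot\nabla\cT+\frac{\ep\sigma}r(\Div\hat\bS+\hat\vf)\cdot\vw+R_sD_t\Theta+R_p\Div\vU\Big].
\end{multline}

By \eqref{R1}, $\ep(\|\nabla\vU\|_3+\|\nabla\cT\|_3)=o(1)$. Hence $\|\bX-\nabla\vw\|_2=o(1)\cD^{1/2}$, and the last integral on the left is $o(1)\int\cD$. Korn's inequality in $\mathcal O$ and $\mu\ge c\vt$ give $\iint{\rm d}\nu\ge c\int\cD$. On the right,
\begin{align*}
\int_\Omega\vr|\vw|^2|\nabla\vU|&\lesssim\|\sqrt\vr\vw\|_2^{\frac12}\|\vw\|_6^{\frac32}\|\nabla\vU\|_2+\|\sqrt\vr\vw\|_2\|\rres\|_{\frac32}^{\frac12}\|\vw\|_6\|\nabla\vU\|_\infty\\
&\lesssim\cE^{\frac14}\cD^{\frac34}+b\,\cE^{\frac12}\cD^{\frac12}.
\end{align*}
The next two terms are bounded by
\[
\big(\|S\|_{\frac53}\|\nabla\cT\|_5+\ep\|\sigma\|_{\frac53}(1+\|\vU\|_{2,5})\big)\|\vw\|_6\lesssim(1+b)\cE^{\frac12}\cD^{\frac12}+o(1)\cD,
\]
and the last two by $Cb\,\cE$. Young's inequality concludes the proof.
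\end{proof}

As $\cE$ has no upward jumps, the condition $\cE\le\ep^{-1/5}$ holds automatically whenever \eqref{REI} and Gr\"onwall's lemma yield a bound independent of $\ep$. This will always be the case below.

\section{Uniform estimates for regular solutions}\label{S4}

Put $d=\Div\vU$, $\Pi=\ep^{-2}(\hat p-\ep\br F)$, $\cK=\ep^{-1}\int_{\bt}^\Theta\kappa$, $A=r\hat e_\vt/\hat\kappa$, and
\[
\vN=-r(\vU\cdot\nabla\vU+\ep^{-\frac12}\ez\times\vU),\qquad{\bf e}=\Div\hat\bS-\cL\vU .
\]
A strong solution satisfies
\begin{gather}
rd=-\ep D_t\cR,\qquad\hat p_\vr\nabla\cR+\hat p_\vt\nabla\cT=\br\nabla F+\ep\nabla\Pi,\label{s1}\\
r\partial_t\vU-\cL\vU+\nabla\Pi=\vN+\cR\nabla F+\hat\vf+{\bf e},\label{s2}\\
AD_t\cK-\Delta\cK=-\ep^{-1}\Theta\hat p_\vt d+\ep\hat\bS:\nabla\vU+\Theta\hat g.\label{s3}
\end{gather}

\begin{Proposition}\label{reg}
If $V$ is $K$--regular, then $\ul b_R+\ep\sup_t\|\nabla\Pi\|_5=o(1)$. If in addition $\|\vv\|_2+\|\partial_t\vv\|_2+\|\hat\Phi\|_\infty\le K_0$, then the left--hand side of \eqref{R1} is at most $C(K_0,M)+o(1)$.
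\end{Proposition}

\begin{proof}
Parabolic estimates are applied on intervals $(t-2,t)$ after a cut--off in time. The coefficients $r$, $A$, $\mu(\Theta)$, $\eta(\Theta)$ differ from constants by $O(\ep)$ in $W^{1,5}$.

\step{Step 1: First bounds.} By \eqref{R1}, \eqref{R2} and \eqref{s1},
\[
\|d\|_2\lesssim\ep,\quad\|\nabla\Pi\|_5\lesssim\ep^{-1},\quad\|\vN\|_5\lesssim\ep^{-\frac{14}{15}},\quad\|{\bf e}\|_5\lesssim\ep\|\vU\|_{2,5}.
\]
Maximal regularity in \eqref{s2} gives
\begin{equation}\label{lip}
\ul\vU_{6,W^{2,5}}+\ul{\partial_t\vU}_{6,L^5}+\sup_t\|\nabla\vU\|_\infty\lesssim\ep^{-1}.
\end{equation}
Apply Lemma \ref{rel} to $W=V(\cdot-\ell)$. By \eqref{R2} we have $\cE\lesssim\ell^2$ and $\|\Phi-\hat\Phi\|_2\lesssim\ell$. Letting $\ell\to0$, and interpolating with \eqref{R2}, we get
\begin{equation}\label{dt}
\ul{\partial_t\vU}_{W^{1,2}}+\ul{\partial_t\cT}_{W^{1,2}}+\ul{\partial_t\vU}_{\frac{20}9,L^5}\lesssim1.
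\end{equation}

\step{Step 2: Temperature.} Differentiate \eqref{s3} in time, using difference quotients. Then $\partial_t\cK$ vanishes on $\partial\Omega$ and
\begin{multline}\label{ddK}
(A\partial_t-\Delta)\partial_t\cK=-\partial_tA\,D_t\cK-A\partial_t\vU\cdot\nabla\cK-A\vU\cdot\nabla\partial_t\cK\\
+\partial_t\big(-\ep^{-1}\Theta\hat p_\vt d+\ep\hat\bS:\nabla\vU+\Theta\hat g\big).
\end{multline}
The time derivatives of the coefficients are $O(\ep)$ in $L^\infty(L^2)$. So \eqref{R3}, \eqref{lip} and \eqref{dt} show that the right--hand side is $O(\ep^{-1})$ in $\ul\cdot_{L^2}$. Thus $\ul{\partial_t\cK}_{W^{2,2}}\lesssim\ep^{-1}$, and interpolation with \eqref{dt} gives $\ul{\partial_t\cT}_{W^{1,5}}\lesssim\ep^{-9/10}$.

Next, $\|d\|_5\le\|d\|_2^{2/5}\|d\|_\infty^{3/5}$ gives $\ul d_{L^5}\lesssim\ep^{2/5}$. Viewing \eqref{s3} as an elliptic equation we get $\ul\cT_{W^{2,5}}\lesssim\ep^{-3/5}$, whence $\ul{\vU\cdot\nabla\cT}_{W^{1,5}}\lesssim\ep^{-14/15}$. Altogether,
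\begin{equation}\label{DT}
\ep\ul{D_t\cT}_{W^{1,5}}\lesssim\ep^{\frac1{15}}.
\end{equation}

\step{Step 3: A Stokes corrector.} In this step and the next we work in $\mathcal O$. By \eqref{R1}--\eqref{R3}, \eqref{dt}, and $\|\nabla\vU\|_\infty\lesssim\|\vU\|_{2,5}^{15/19}$,
\[
\ul\vN_{L^5}\lesssim\ep^{-\frac12},\qquad\ul\vN_{W^{1,5}}\lesssim\ep^{-\frac65},\qquad\ul{\partial_t\vN}_{L^2}\lesssim\ep^{-\frac35}.
\]
Extend $\vN$ by zero and let $\vN_1$ be its spatial mollification at scale $\ep^{4/3}$. Then $\ul{\vN-\vN_1}_{L^5}\lesssim\ep^{2/15}$ and $\ul{\partial_t\vN_1}_{L^5}\lesssim\ep^{-9/5}$. Solve
\[
-\cL\vU_1+\nabla\Pi_1=\vN_1,\qquad\Div\vU_1=0,\qquad\vU_1|_{\partial\mathcal O}=0 .
\]
Let $Y=W^{1,5}(\mathcal O)/R$, normed by $\|\nabla\cdot\|_5$. The Stokes estimates yield
\begin{equation}\label{sto}
\ul{\vU_1}_{W^{2,5}}\lesssim\ep^{-\frac12},\qquad\ep\sup_t\|\Pi_1\|_Y\lesssim\ep^{\frac1{15}},\qquad\ep^2\ul{D_t\Pi_1}_Y\lesssim\ep^{\frac15}.
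\end{equation}
Put $\Pi'=\Pi-\Pi_1$ and ${\bf h}=(-r\partial_t\vU+\cR\nabla F+\hat\vf)+(\vN-\vN_1+{\bf e})$. The first bracket is $O(1)$ in $\ul\cdot_{20/9,L^5}$, and the second is $o(1)$ in $\ul\cdot_{L^5}$. With $\cC=\Div\cL^{-1}\nabla$, equation \eqref{s2} gives
\begin{equation}\label{lame}
\vU-\vU_1=\cL^{-1}(\nabla\Pi'-{\bf h}),\qquad d=\cC\Pi'-\Div\cL^{-1}{\bf h}.
\end{equation}
Let $\gamma_0=\br\,\bp_\vr$. As $D_t\hat p=-r\hat p_\vr d+\ep\hat p_\vt D_t\cT$, we obtain
\begin{gather}
\ep^2D_t\Pi'+\gamma_0\cC\Pi'=J,\label{cos}\\
J=\gamma_0\Div\cL^{-1}{\bf h}+(\gamma_0-r\hat p_\vr)d+\ep\hat p_\vt D_t\cT-\ep\br\vU\cdot\nabla F-\ep^2D_t\Pi_1 .\nonumber
\end{gather}
By \eqref{R3}, \eqref{DT} and \eqref{sto}, $J$ is the sum of a term that is $O(1)$ in $\ul\cdot_{20/9,Y}$ and a term that is $o(1)$ in $\ul\cdot_Y$.

\step{Step 4: Pressure.} The operator $\cC$ is bounded on $Y$, and its spectrum lies in the open right half plane. Indeed, take ${\rm Re}\,z\ge0$ and $j$ of zero mean. For $z=0$, the equation $z\xi+\cC\xi=j$ is the Stokes problem. For $z\ne0$ it is equivalent to $\cL{\bf a}+z^{-1}\nabla\Div{\bf a}=z^{-1}\nabla j$ together with $\xi=(j-\Div{\bf a})/z$. Consequently $\mathcal A=I-\gamma_1\gamma_0\cC$ has spectral radius less than one for some small $\gamma_1>0$. Fix $k_0$ with $\|\mathcal A^{k_0}\|\le\frac12$.

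We also have
\begin{equation}\label{comm}
\|[\vU\cdot\nabla,\cC]\xi\|_Y\le C\|\vU\|_{2,5}\|\xi\|_Y .
\end{equation}
To see this, put ${\bf a}=\cL^{-1}\nabla\xi$ and ${\bf a}'=\vU\cdot\nabla{\bf a}-\cL^{-1}\nabla(\vU\cdot\nabla\xi)$. Then ${\bf a}'$ vanishes on $\partial\mathcal O$ because $\vU$ does, and
\[
|\cL{\bf a}'|\le C|\nabla^2\vU||\nabla{\bf a}|+C|\nabla\vU|(|\nabla^2{\bf a}|+|\nabla\xi|).
\]
The commutator equals $\Div{\bf a}'-\nabla\vU:\nabla^t{\bf a}$, so \eqref{comm} follows from the $W^{2,5}$ estimate for $\cL$.

By \eqref{cos}, the functions $X_k=\mathcal A^k\Pi'$ satisfy
\[
\ep^2D_tX_k+\gamma_1^{-1}(X_k-X_{k+1})=\mathcal A^kJ+\ep^2[\vU\cdot\nabla,\mathcal A^k]\Pi' .
\]
Apply the $W^{1,5}$ estimate for the transport equation and sum over $0\le k<k_0$. The terms $\|X_k\|_Y-\|X_{k+1}\|_Y$ telescope. Hence $\Sigma=\sum_{k<k_0}\|X_k\|_Y$, which is comparable to $\|\Pi'\|_Y$ and vanishes for $t\le0$, obeys
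\[
\ep^2\Sigma'+c\Sigma\le C\|J\|_Y+C\ep^2\|\vU\|_{2,5}\Sigma .
\]
By \eqref{R3}, $C\int_{t_0}^t\|\vU\|_{2,5}\le1+\frac c2\ep^{-2}(t-t_0)$. Therefore
\[
\|\Pi'(t)\|_Y\le C\int_{-\infty}^t\ep^{-2}e^{-c(t-t')/(2\ep^2)}\|J(t')\|_Y\,{\rm d}t' .
\]
It follows that $\ul{\Pi'}_Y\lesssim1$ and $\ep\sup_t\|\Pi'\|_Y\lesssim\ep^{1/10}+o(1)$. Now \eqref{sto} and \eqref{lame} give $\ul\vU_{W^{2,5}}\lesssim\ep^{-1/2}$ and $\ul d_{W^{1,5}}\lesssim1$. Since $\|d\|_2\lesssim\ep$, interpolation yields $\ul d_{L^\infty}\lesssim\ep^{4/19}$. Together with \eqref{DT} this proves the first assertion.

\step{Step 5: Bounds independent of $K$.} The embedding $L^2(W^{2,5})\cap W^{1,2}(L^5)\subset C(W^{1,5})$ gives $\|\vU\|_{1,5}\lesssim\ep^{-1/2}$. In particular, $\ep^{3/5}\|\vU\|_{1,5}$ and $\ep\|\nabla\vU\|_4^2$ are $o(1)$.

Direct differentiation shows that $|\ddt\cE(V|V_*)|\le C(K_0,M)+o(1)$. Lemma \ref{rel} for the pair $(V,V_*)$, whose constants depend on $M$ only, then gives $\|\vU\|_{1,2}+\|\cT\|_{1,2}\le C(K_0,M)$. By \eqref{s1},
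\[
\|\nabla\cR\|_q\le C(1+\|\nabla\cT\|_q)+o(1)\quad(q\le5),\qquad\ep^{-1}\|d\|_2\le C(K_0,M)(1+\|\nabla\cT\|_3).
\]
So \eqref{s3} implies
\[
\|\cK\|_{2,2}\le C(K_0,M)(1+\|\nabla\cK\|_3)\le C(K_0,M)\big(1+\|\cK\|_{2,2}^{1/2}\big).
\]
This bounds $\cT$, and then $\cR$, in $W^{1,5}$ by $C(K_0,M)$.
\end{proof}

\section{Asymptotic limit of normalized differences as $\ep\to0$}\label{S5}

\subsection{The target system}

Let $\mathcal V$ be the space of pairs $z=(\vw_0,\tau_0)$, where $\vw_0=\vw_0(x_h)\in W^{1,2}_0(B;R^2)$ is horizontal and solenoidal and $\tau_0\in W^{1,2}_0(\Omega)$. Let $\mathcal H$ be its closure in $L^2$. Put
\begin{gather*}
\alpha=\frac{\bp_\vt}{\bp_\vr},\quad c_1=\br\,\overline s_\vt,\quad c_2=\frac{\alpha\bp_\vt}{\br},\quad c_3=\frac{\bp_\vr|\Omega|}{2\br},\qquad\cM_2\tau=c_1\tau+c_2\Big(\tau-\fint_\Omega\tau\Big),\\
\cM z=(\br\vw_0,\cM_2\tau_0),\qquad|z|^2=\tfrac12\langle\cM z,z\rangle .
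\end{gather*}
The norm $|\cdot|$ is equivalent to the $L^2$ norm. For $\phi=(\bphi,\psi)$ and a horizontal solenoidal field ${\bf a}\in W^{1,2}_0(B)$, define
\[
\mathfrak a(z,\phi)=\int_\Omega\overline\mu\nabla\vw_0:\nabla\bphi+\frac{\overline\kappa}{\bt}\nabla\tau_0\cdot\nabla\psi,\qquad
\fb({\bf a},z,\phi)=\int_\Omega\br({\bf a}\cdot\nabla\vw_0)\cdot\bphi+(c_1+c_2)({\bf a}\cdot\nabla\tau_0)\psi .
\]
The form $\fb$ is antisymmetric in its last two arguments. Ladyzhenskaya's inequality on horizontal sections gives
\begin{equation}\label{lady}
\big\||{\bf a}||v|\big\|_2^2\le C\|{\bf a}\|_2\|{\bf a}\|_{1,2}\|v\|_2\|v\|_{1,2},\qquad v\in W^{1,2}(\Omega).
\end{equation}

\begin{Proposition}\label{lim}
Let $\ep_n\to0$. Let $V_n$ be $K$--regular and let $W_n$ be weak solutions on a time interval that we translate to $[0,L_n]$, where $L_n\le1$ and $L_n\to L$. Suppose that $0<a_n\to a_\infty<\infty$ and
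\[
\cE_n(0)+\int_0^{L_n}\|\Phi_n-\hat\Phi_n\|_2^2=O(a_n^2).
\]
If $L=0$, then $\cE_n(L_n)\le\cE_n(0)+o(a_n^2)$. If $L>0$, then along a subsequence, and locally in $(0,L)$,
\begin{gather*}
Z_n/a_n\to z,\quad(\vU_n,\cT_n)\to z_V,\quad(\vu_n,\theta_n)\to z_W=z_V+a_\infty z\qquad\text{in }L^2(L^2),\\
(\Phi_n-\hat\Phi_n)/a_n\rightharpoonup\Xi\quad\text{in }L^2(L^2),\qquad a_n^{-1}\fint_\Omega\sigma_n\to m_0 .
\end{gather*}
The limit velocities are horizontal, solenoidal and independent of $x_3$. The function $z$ belongs to $C([0,L];\mathcal H)\cap L^2(0,L;\mathcal V)$. With $\vu_0$ denoting the velocity in $z_W$, it satisfies, for all $\phi\in\mathcal V$,
\begin{equation}\label{target}
\ddt\langle\cM z,\phi\rangle+\mathfrak a(z,\phi)+\fb(\vu_0,z,\phi)+\fb(\vw_0,z_V,\phi)+\alpha\int_\Omega(\tau_0\bphi-\psi\vw_0)\cdot\nabla F=\langle\Xi,\phi\rangle .
\end{equation}
Moreover,
\begin{equation}\label{ends}
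|z(0)|^2+c_3m_0^2\le\liminf\frac{\cE_n(0)}{a_n^2},\qquad\limsup\frac{\cE_n(L_n)}{a_n^2}\le|z(L)|^2+c_3m_0^2 .
\end{equation}
\end{Proposition}

The case $a_\infty=0$ is allowed, and this is what produces exact decay later. By \eqref{lady}, any solution $z\in L^\infty(\mathcal H)\cap L^2(\mathcal V)$ of \eqref{target} has $\partial_t\cM z\in L^2(\mathcal V^*)$. So it is continuous in $\mathcal H$, and
\begin{equation}\label{en0}
\ddt|z|^2+\mathfrak a(z,z)=\langle\Xi,z\rangle-\fb(\vw_0,z_\#,z),
\end{equation}
where $z_\#$ may be either $z_V$ or $z_W$. Fix $c_0>0$ with $\mathfrak a(z,z)\ge4c_0\|\nabla z\|_2^2$. Then
\begin{equation}\label{en}
\ddt|z|^2+3c_0\|\nabla z\|_2^2\le k(t)|z|^2+\langle\Xi,z\rangle,\qquad k=C\|\nabla z_\#\|_2^2 .
\end{equation}

\subsection{Renormalization}

Definition \ref{weak} does not contain the renormalized continuity equation, and $\vr$ need not be square integrable. The sign of $\vr$ compensates for this; compare the uniqueness theorem for non--negative solutions in \cite{BCD}. Let $\Gamma$ be a smooth non--decreasing function with $\Gamma(\vr)=\vr$ for $\vr\le2\br$, constant for $\vr\ge3\br$.

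\begin{Lemma}\label{ren}
Every weak solution satisfies $\partial_t\Gamma(\vr)+\Div(\Gamma(\vr)\vu)+(\vr\Gamma'(\vr)-\Gamma(\vr))\Div\vu=0$ weakly, up to the boundary.
\end{Lemma}

\begin{proof}
Reflect $(\vr,\vu)$ and extend it by zero across the lateral wall. Mollify at scale $\ell$ with a kernel $\phi^3$, where $\phi\ge0$ is smooth and supported in the unit ball. It suffices to show that $\Gamma'(\vr_\ell)r_\ell[\vr]\to0$ in $L^1$, where $r_\ell[\vr]=\Div(\vr_\ell\vu)-\Div(\vr\vu)_\ell$.

For the bounded part $\vr\one_{\vr\le N}$ this is the commutator lemma of \cite{DL}. Let $\vr'=\vr\one_{\vr>N}$. We have $|\nabla\phi^3|\le C(\phi^3)^{7/12}$, and $\vr'_\ell\le\vr_\ell\le3\br$ wherever $\Gamma'(\vr_\ell)\ne0$. At such points H\"older's inequality with exponents $\frac{12}7$, $4$, $6$ gives
\[
|r_\ell[\vr']|(x)\le C\Big(\fint_{B_\ell(x)}(\vr')^{\frac53}\Big)^{\frac14}\Big[|\Div\vu(x)|+\frac1\ell\Big(\fint_{B_\ell(x)}|\vu(x)-\vu(y)|^6\,{\rm d}y\Big)^{\frac16}\Big].
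\]
By the Sobolev--Poincar\'e inequality, the square bracket is bounded in $L^2_x$ by $C\|\nabla\vu\|_2$. So the contribution of $\vr'$ tends to zero in $L^1$ as $N\to\infty$, uniformly in $\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{lim}}

We drop the index $n$ and extract subsequences without comment. Lemma \ref{rel}, \eqref{norms} and Proposition \ref{reg} give
\begin{equation}\label{mono}
\sup\cE+\int\cD+\iint{\rm d}\nu\lesssim a^2,\qquad\cE(t)\le\cE(t_0)+a^2\big(O(\sqrt{t-t_0})+o(1)\big)\quad(t_0\le t).
\end{equation}
This settles the case $L=0$. Assume $L>0$.

\subsubsection{Equations for the differences}

Subtracting the equations for $W$ and $V$, we get
\begin{gather}
\ep\partial_t\sigma+\Div\vm=0,\qquad\partial_t\vm+\frac{\nabla\pi}\ep+\frac{\ez\times\vm}{\sqrt\ep}=\Div\bH+{\bf k},\label{d1}\\
\partial_tS+\Div(S\vu)+\vr\vw\cdot\frac{\nabla\hat s}\ep+\sigma D_t\hat s=\Delta\frac{\Upsilon(\vt)-\Upsilon(\Theta)}\ep+\frac{\varsigma-\hat\varsigma}\ep+g-\hat g .\label{d2}
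\end{gather}
Here $\Upsilon'=\kappa/\vt$, ${\bf k}=\sigma\nabla F+\vf-\hat\vf$, and $\bH=\bS-\hat\bS-\vr\vu\otimes\vu+r\vU\otimes\vU$. For $\psi\in C_c^\infty(B)$ and $\bphi=\ez\times\nabla\psi(x_h)$, the singular terms in \eqref{d1} combine to
\begin{equation}\label{pv}
\ddt\int_\Omega(\vm\cdot\bphi+\sqrt\ep\,\sigma\psi)=\int_\Omega({\bf k}\cdot\bphi-\bH:\nabla\bphi).
\end{equation}
We have $|\bH|\lesssim H_1+H_2+H_3$, where
\begin{equation}\label{HH}
\begin{aligned}
H_1&=|\nabla\vw|+\ep|\tau||\nabla\vU|+\ess(|\vw||\vU|+\ep|\sigma||\vU|^2)&&\text{is }O(a)\text{ in }L^2(L^2),\\
H_2&=\vr|\vw|^2+\ep|\tau||\nabla\vw|+\rres|\vw||\vU|&&\text{is }O(a^2)\text{ in }L^1(L^{\frac{15}{14}})\cap L^2(L^1),\\
H_3&=\rres|\vU|^2&&\text{is }O(\ep^{-\frac23}(\ep a)^{\frac65})\text{ in }L^\infty(L^{\frac53}).
\end{aligned}
\end{equation}
By \eqref{norms}, the remainders
\begin{equation}\label{rem}
\vm-\br\vw,\qquad\pi-\bp_\vr\sigma-\bp_\vt\tau,\qquad S-c_1\tau+\br^{\,-1}\bp_\vt\sigma\qquad\text{are }o(a)\text{ in }L^2(L^1).
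\end{equation}

Consider the terms in \eqref{d2}. We have $|D_t\hat s|\le Cb$ and $\ep^{-1}(\Upsilon(\vt)-\Upsilon(\Theta))=\Upsilon'(\Theta)\tau+O(\ep\Psi^2)$. Put $G=|\nabla\vU|+|\nabla\cT|$, so that $\|G\|_2+\ep\|G\|_3\lesssim1$. Substituting $\nabla\vu=\bX+\omega\nabla\vU$ and $\nabla\theta/\vt={\bf Y}+\nabla\cT/\Theta$ in the entropy production gives
\[
\ep^{-2}|\varsigma-\hat\varsigma|\lesssim\nu+(1+\ep|\Psi|)\big[(|\bX|+|\nabla\Psi|)G+\ep|\Psi|G^2\big].
\]
The right--hand side has mass $O(a)$. Hence $\sigma D_t\hat s$ and $(\varsigma-\hat\varsigma)/\ep$ are $o(a)$ as measures, and
\begin{equation}\label{Sbv}
\partial_tS=O(a)\quad\text{as a measure in time with values in }W^{-4,2}(\Omega).
\end{equation}

Let $z=(\vw_0,\tau_0)$ and $\sigma_0$ be the weak limits of $Z/a$ and $\sigma/a$. From \eqref{d1}, $\Div\vw_0=0$, and $\pi_0=\bp_\vr\sigma_0+\bp_\vt\tau_0$ is independent of $x$. Thus
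\begin{equation}\label{bous}
\sigma_0=m_0-\alpha\Big(\tau_0-\fint_\Omega\tau_0\Big).
\end{equation}
Taking the curl in \eqref{d1} and multiplying by $\sqrt\ep$ yields $\partial_3\vw_0=0$. With the boundary conditions this means $z\in L^\infty(\mathcal H)\cap L^2(\mathcal V)$. The same reasoning applies to $\vU$, and $(\vU,\cT)$ converges in $C(L^5)$ by \eqref{R1}, \eqref{R2}.

\subsubsection{Acoustic and inertial waves}

We show that $Z/a\to z$ strongly. Fix $\chi\in C_c^\infty(0,L)$, and let $f^\circ(\xi)$ be the Fourier transform in time of $\chi f/a$. Suppose that $\chi Z/a$ is not precompact in $L^2(L^2)$. As it is bounded in $L^2(W^{1,2})$, there are $R_n\to\infty$ such that $\int_{|\xi|>R_n}\|Z^\circ\|_2^2\,{\rm d}\xi$ stays bounded away from zero.

The Hilbert space $\mathcal X=(W^{2,2}(\Omega))^*$ contains $L^1(\Omega)$. Let $\mathsf B_n(\xi)$ be the sum of $\|Z^\circ\|_{1,2}^2$ and the squared $\mathcal X$ norms of the transforms of $\chi\sigma/a$, $\chi'\sigma/a$, $\chi\bH/a$ and $(\chi{\bf k}+\chi'\vm)/a$. Let $\mathsf O_n(\xi)$ be the sum of $\|S^\circ\|_{-4,2}^2$ and the squared $\mathcal X$ norms of the transforms $(\cdot)^\circ$ of the three remainders \eqref{rem}. By Plancherel's theorem, and since \eqref{Sbv} gives $\|S^\circ\|_{-4,2}\lesssim1/|\xi|$,
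\[
\int\mathsf B_n\,{\rm d}\xi\lesssim1,\qquad o_n:=\frac1n+\int_{|\xi|>R_n}\mathsf O_n\,{\rm d}\xi\to0 .
\]
So there are $|\xi_n|>R_n$ at which $Z^\circ\ne0$ and $\mathsf B_n+\mathsf O_n/o_n\lesssim\|Z^\circ\|_2^2$.

Evaluate the transformed equations at $\xi_n$, divide by $\|Z^\circ(\xi_n)\|_2$, and pass to the limit. We get a \emph{non--zero} pair $(\vw_1,\tau_1)\in W^{1,2}(\Omega)$ such that $\tau_1$ and $\vw_1\cdot{\bf n}$ vanish on $\partial\Omega$, and $\vw_1$ vanishes on the lateral wall. The limits of $\vm^\circ$, $\sigma^\circ$, $\pi^\circ$ are $\br\vw_1$, $\gamma_2\tau_1$, $\gamma_3\tau_1$, with constants $\gamma_2,\gamma_3>0$. Let $\ep_n\xi_n\to\xi'$ and $\sqrt{\ep_n}\xi_n\to\xi''$ in $[-\infty,\infty]$.

If $|\xi'|=\infty$, then \eqref{d1} gives $\tau_1=0$ and $\vw_1=0$ at once. If $\xi'$ is finite, then
\[
i\xi'\gamma_2\tau_1+\br\Div\vw_1=0,\qquad i\xi'\br\vw_1+\gamma_3\nabla\tau_1=0 .
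\]
By the boundary conditions, both equations remain valid in $R^3$ after extension by zero. For $\xi'\ne0$, $\tau_1$ is then a compactly supported solution of the Helmholtz equation, so again $\tau_1=0$ and $\vw_1=0$.

It remains to consider $\xi'=0$. Then $\tau_1=0$ and $\Div\vw_1=0$. Test the momentum equation with solenoidal fields.
\begin{itemize}
\item If $|\xi''|=\infty$, then $\vw_1$ is a gradient, and hence zero.
\item If $0<|\xi''|<\infty$, then $i\xi''\operatorname{curl}\vw_1=\partial_3\vw_1$. Reflect $\vw_1$ and extend it by zero to $R^2\times(R/2\mathbb Z)$. The extension is in $W^{1,2}$ and solves the same first order equations. Its spatial Fourier transform is therefore carried by the null set $\{k\in R^2\times\pi\mathbb Z:|\xi''||k|=|k_3|\}$. Hence $\vw_1=0$.
\item If $\xi''=0$, then $\partial_3\vw_1=0$, so $\vw_1$ is horizontal and solenoidal. Dividing the transform of \eqref{pv} by $\xi_n$ shows that $\vw_1$ is orthogonal to all fields $\ez\times\nabla\psi$. Hence $\vw_1=0$.
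\end{itemize}
Every case contradicts $(\vw_1,\tau_1)\ne0$. Thus $Z/a\to z$ in $L^2_{\rm loc}(L^q)$ for all $q<6$. The boundary condition for the temperature matters here: the radial acoustic modes of the disc are compatible with the no--slip condition.

\subsubsection{Convergence of the relative energy}

We claim that
\begin{equation}\label{Econv}
\cE/a^2\to|z|^2+c_3m_0^2\quad\text{in }L^1_{\rm loc}(0,L).
\end{equation}
On the set $\Omega_\vt=\{|\vt-\bt|>\bt/2\}$ we have $1+\vt^4\le C\ep^2\Psi^2$. Therefore
\begin{equation}\label{rest}
\ep^{-2}\int_{\Omega_\vt}(1+\vt^4)\le C\|\Psi\|_6^2|\Omega_\vt|^{\frac23}=o(1)\cD .
\end{equation}

For the density we use the standard pressure test function. Put $\zeta=(\Gamma(\vr)-r)/\ep$ and $\bphi=\ep\mathcal B[\zeta-\fint\zeta]$. Then $\|\bphi\|_{1,q}\lesssim(\ep a)^{2/q}$ for $2\le q<\infty$. By Lemma \ref{ren},
\[
\partial_t\bphi=-\mathcal B\Div(\Gamma(\vr)\vw+\ep\zeta\vU)-\mathcal B\Big[v-\fint v\Big],\qquad|v|\lesssim\res(|\nabla\vw|+b).
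\]
Since $\Gamma(\vr)\vw/a\to\br\vw_0$ strongly and $\Div\vw_0=0$, the field $\partial_t\bphi$ is, locally in time,
\begin{equation}\label{dphi}
o(a)\text{ in }L^2(L^2),\qquad O(a^{\frac45})\text{ in }L^2(L^{\frac52}),\qquad O(1)\text{ in }L^2(L^6).
\end{equation}
Let $0\le\chi\in C^\infty_c(0,L)$. The field $\chi\bphi$ is admissible in \eqref{d1}, by dilation in the convex set $\Omega$ and mollification. The pressure term causes no difficulty because $\Div\bphi$ is bounded. We get
\[
\iint\chi\pi\Big(\zeta-\fint\zeta\Big)=\iint\chi\Big(\bH:\nabla\bphi-{\bf k}\cdot\bphi+\frac{\ez\times\vm}{\sqrt\ep}\cdot\bphi-\vm\cdot\partial_t\bphi\Big)-\iint\chi'\vm\cdot\bphi .
\]
The right--hand side is $o(a^2)$. For the term with $\bH$, pair the three bounds \eqref{HH} with $q=2$, $15$, $\frac52$. For the terms containing $\bphi$ itself, use $\|\bphi\|_5\lesssim\ep a$. For the remaining term, write
\[
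\vm=\ess\vm+\res(\vr-r)\vU+\res\vr\vw .
\]
These three parts are $O(a)$ in $L^2(L^2)$, $O(\ep^{-1/3}(\ep a)^{6/5})$ in $L^2(L^{5/3})$, and $o(a^2)$ in $L^2(L^{6/5})$. Pair them with the three bounds \eqref{dphi}.

Now split $\pi=\pi'+\pi''$, where $\pi'=(p(\vr,\Theta)-\hat p)/\ep$. By \eqref{h4}, $|\pi''|\lesssim(1+\vr+\vt^3)|\tau|$. The residual part of $\iint\chi\pi''\zeta$ is $o(a^2)$, by \eqref{rest} and $\ep^{-1}\|\rres\|_{6/5}\|\tau\|_6\lesssim\ep^{2/3}a\,\cD^{1/2}$. On the other hand, $\ess\pi''/a\to\bp_\vt\tau_0$ strongly in $L^2_{\rm loc}(L^2)$, $\zeta/a\rightharpoonup\sigma_0$ in $L^2(L^2)$, and $\fint\zeta/a\to m_0$ uniformly in time. Since $\pi_0$ is independent of $x$, we conclude that
\[
a^{-2}\iint\chi\pi'\zeta\to\iint\chi(\pi_0m_0-\bp_\vt\tau_0\sigma_0)=\iint\chi\,\bp_\vr\sigma_0^2 .
\]
The product $\pi'\zeta$ is non--negative. It dominates $c\ep^{-2}(1+\vr^{5/3})$ where $|\vr-\br|>\br/2$. On the essential set it equals $\sigma^2$ times a factor that is bounded above and below and tends to $\bp_\vr$ in measure. Weak lower semicontinuity therefore forces
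\[
\ess\sigma/a\to\sigma_0\ \text{ in }L^2_{\rm loc}(L^2),\qquad\ep^{-2}\iint_{|\vr-\br|>\br/2}\chi(1+\vr^{\frac53})=o(a^2).
\]
Together with \eqref{rest}, this shows that the thermal part of $E/a^2$ tends to $\frac12(\br^{\,-1}\bp_\vr\sigma_0^2+c_1\tau_0^2)$ in $L^1$, locally in time. The kinetic part tends to $\frac12\br|\vw_0|^2$. In view of \eqref{bous}, this is \eqref{Econv}.

\subsubsection{Conclusion}

Divide \eqref{pv} and \eqref{d2} by $a$ and let $n\to\infty$. By \eqref{s1} and Proposition \ref{reg},
\[
\br\,\ep^{-1}\nabla\hat s\rightharpoonup(c_1+c_2)\nabla\cT_0-\alpha\nabla F\quad\text{in }L^2(L^5),
\]
where $\cT_0$ is the temperature in $z_V$. By \eqref{rem} and \eqref{bous}, $S/a$ converges weakly in $L^2(L^{5/3})$ to $\cM_2\tau_0$ plus a constant. The fields $\vu$ and $\vr\vw/a$ converge strongly in $L^2_{\rm loc}(L^5)$ and $L^2_{\rm loc}(L^{5/4})$, respectively. So all products pass to the limit, and we obtain \eqref{target}, first for smooth $\phi$ and then by density. Finally, \eqref{ends} follows from \eqref{mono}, \eqref{Econv} and the continuity of $z$. \qed

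\section{A regular solution tracking the observed one}\label{S6}

\subsection{Bounds uniform in time}

\begin{Lemma}\label{bound}
Let $W$ be a weak solution with $\Phi=0$ for $t>t_0$, and let $\cE(W|V_*)(t_0)\le M'$. If $\ep$ is small in terms of $M$ and $M'$, then $\cE(W|V_*)$, and the integrals of $\cD$ over intervals of length at most one, are bounded by $C(M,M')$ for all $t\ge t_0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{rel}, it is enough to find $M_1\ge M'$ such that $\cE(t)\le M_1$ implies $\cE(t+1)\le M_1$ for small $\ep$. Suppose this fails along a sequence $\ep_n\to0$, and apply Proposition \ref{lim} with $V_n=V_*$ and $a_n=1$. Then $\|\Xi\|_2\le C(M)$, and $m_0^2\le CM'$ by conservation of mass. Moreover $z_V=(0,\cT_0)$, and
\[
|\fb(\vw_0,z_V,z)|\le C\|\cT_0\|_3\|\nabla z\|_2^2\le c_0\|\nabla z\|_2^2
\]
by our choice of the extension $\vt_B$. Now \eqref{en0} and \eqref{ends} give $M_1\le e^{-c}M_1+C(M)+CM'$. This is false for large $M_1$.
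\end{proof}

Let $W$ be the observed solution. By \eqref{data} and \eqref{coer}, the lemma applies with $M'=C(M)$. In particular, every limit $z_W$ is bounded by $C(M)$ in $L^\infty(L^2)\cap L^2(W^{1,2})$.

\subsection{The auxiliary nudged system}

Let $\lambda\ge1$ and $h,\delta'>0$. The embedding $\mathcal V\subset\mathcal H$ is compact. So there is an $L^2$--orthogonal projection $Q$ onto a finite--dimensional space of smooth elements of $\mathcal V$ such that $\|z-Qz\|_2\le\delta'\|\nabla z\|_2$ on $\mathcal V$. It extends to $L^1(\Omega)$. We look for a strong solution $V$ with the force
\begin{equation}\label{aux}
\hat\Phi=e^{-\lambda t^+}\Phi_*+\lambda y,\qquad hy'+y=Q(\vr\vw,\cM_2\tau)\ \ (t>0),\qquad y=0\ \ (t\le0).
\end{equation}
Here $\vw,\tau$ refer to the pair $(W,V)$. The filter makes the force Lipschitz in time, although $W$ is rough. Set
\[
\cN=\cE(W|V)+\|y\|_2^2+e^{-2\lambda t},\qquad t\ge0 .
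\]
Then $\cN(0)\le C(M)$ and $\|\hat\Phi\|_2\le C(M)\lambda\cN^{1/2}$.

\begin{Proposition}\label{shadow}
There is $C_1=C_1(M)$ with the following property. For each $\lambda\ge\max\{1,2\log C_1\}$ there are $Q$, $h$, $K$, depending only on $M$ and $\lambda$, such that for small $\ep$ problem \eqref{aux} has a $K$--regular solution on $(-\infty,T^+)$. For all integers $t_0\ge0$,
\begin{equation}\label{decay}
\cN(t)\le C_1e^{-\lambda(t-t_0)}\cN(t_0),\qquad t_0\le t\le t_0+1,\ \ t<T^+ .
\end{equation}
In particular $\cN(t)\le C(M)e^{-\lambda t/2}$. Every limit $z_V$ taken on such intervals satisfies $\int\|\nabla z_V\|_2^2\le C(M)$.
\end{Proposition}

\begin{proof}
In the first two steps $V$ is a $K$--regular solution of \eqref{aux} on some interval $(-\infty,t_1]$, with $K$ arbitrary. Only the threshold for $\ep$ will depend on $K$.

\step{Step 1: Decay.} We prove \eqref{decay} for $t\le t_1$ by induction on $t_0$, so we may assume $\cN(t_0)\le\cN(0)$. Suppose \eqref{decay} fails along a sequence $\ep_n\to0$, and put $a_n^2=\cN_n(t_{0,n})$. Lemma \ref{rel} and the equation for $y$ give $\cN_n=O(a_n^2)$ on the intervals in question. Hence Proposition \ref{lim} applies, with $m_0=0$. The case $L=0$ is impossible for $C_1>1$.

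Let $L>0$. The functions $y_n/a_n$ and $e^{-\lambda(t_{0,n}+t)}/a_n$ converge uniformly to limits $y_0$ and $j$, and
\[
hy_0'+y_0=Q\cM z,\qquad j'=-\lambda j,\qquad\|\Xi+\lambda y_0\|_2\le C(M)j .
\]
Put $q=y_0-Q\cM z$. Since $\langle Q\cM z,z\rangle=2|z|^2-\langle\cM z,z-Qz\rangle$, we can choose $\delta'=\delta'(\lambda)$ so that \eqref{en}, with $z_\#=z_W$, gives
\[
\ddt|z|^2+2c_0\|\nabla z\|_2^2\le(k-\lambda)|z|^2+C\lambda\|q\|_2^2+C(M)j^2,\qquad\int_0^Lk\le C(M).
\]
Next, $hq'+q=-h(Q\cM z)'$. As long as $\|z_V\|_2\le M_2$, equation \eqref{target} tested with the range of $Q$ yields
\[
\ddt\|q\|_2^2\le-\frac1h\|q\|_2^2+h\,C(M,M_2,\lambda,Q)\big(\|\nabla z\|_2^2+\|q\|_2^2+j^2\big).
\]
Choose $h$ small in terms of $M$, $M_2$, $\lambda$, $Q$. Then $\mathcal G=|z|^2+\|q\|_2^2+j^2$ satisfies
\[
\mathcal G'+c_0\|\nabla z\|_2^2\le(k+C(M)-\lambda)\mathcal G,\qquad\mathcal G(0)\le C .
\]
Consequently $\mathcal G(t)\le C(M)e^{-\lambda t}$ and $\int\|\nabla z\|_2^2\le C(M)$, with constants independent of $M_2$, $\lambda$, $h$, $K$. As $z_V=z_W-a_\infty z$ and $a_\infty\le C(M)$, a continuity argument shows that the condition $\|z_V\|_2\le M_2$ holds on $[0,L]$ for a suitable $M_2(M)$. By \eqref{ends},
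\[
\limsup\cN_n(L_n)/a_n^2\le C\mathcal G(L)\le C(M)e^{-\lambda L}.
\]
This is a contradiction if $C_1(M)$ is large. The same computation gives the bound on $\int\|\nabla z_V\|_2^2$.

\step{Step 2: The time derivative.} Let $K_0$ denote constants that depend on $M$ and $\lambda$ but not on $K$. By Step 1, Lemma \ref{bound} and \eqref{coer},
\[
\|\vv\|_2+\|\hat\Phi\|_\infty+\|\partial_t\hat\Phi\|_\infty\le K_0 .
\]
Lemma \ref{rel} for the pair $(V,V_*)$ then gives $\ul{(\vU,\cT)}_{W^{1,2}}\le K_0$. The quantity
\[
\mathcal J=\sup_{t\le t_1}\ \sup_{0<\ell\le1}\ \ell^{-2}\,\cE\big(V(t-\ell)\,|\,V(t)\big)
\]
is comparable to $\operatorname{ess\,sup}\|\partial_t\vv\|_2^2$, with constants independent of $K$. We claim that $\mathcal J\le K_0$ for small $\ep$.

Take any sequence with $\ep_n\to0$ and $\mathcal J_n\to\mathcal J_\infty$. The limit is finite by \eqref{R2}. Choose $t_n,\ell_n$ realizing the supremum up to $1/n$. Apply Proposition \ref{lim} on $[t_n-1,t_n]$ with $W_n=V_n(\cdot-\ell_n)$ and $a_n=\ell_n$. Then $m_0=0$, $\|\Xi\|_2\le K_0$, and $|z(0)|^2\le\mathcal J_\infty\le|z(1)|^2$. Both $z_V$ and $z_W$ are bounded by $K_0$ in the energy class. So \eqref{target}, \eqref{lady} and \eqref{en} give
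\[
\|z\|_{L^2(\mathcal V)}^2+\|\partial_t\cM z\|_{L^2(\mathcal V^*)}^2\le K_0(\mathcal J_\infty+1),\qquad|z(1)|^2\le K_0\Big(1+\int_0^1|z|^2\Big).
\]
Moreover, $z$ is a limit of difference quotients of functions bounded by $K_0$ in $L^\infty(L^2)$. Hence $\|\int_Iz\|_2\le K_0$ for every interval $I\subset[0,1]$. Divide $[0,1]$ into $N$ equal intervals $I$, and let $z_I$ be the time average of $z$ over $I$. Then
\[
2\int_0^1|z|^2=\sum_I\int_I\big(\langle\cM(z-z_I),z\rangle+2|z_I|^2\big)\le\frac{K_0}N(\mathcal J_\infty+1)+K_0N^2 .
\]
Taking $N$ large gives $\mathcal J_\infty\le K_0$, which proves the claim.

By Proposition \ref{reg}, the left--hand sides of \eqref{R1} and \eqref{R2} are now bounded by a constant $K_0$, and $\ul b_R=o(1)$. We fix $K$ much larger than this $K_0$ and than the regularity constant of $V_*$.

\step{Step 3: Continuation.} By Zorn's lemma there is a $K$--regular solution, on $(-\infty,t_1)$ with $t_1\ge0$, that has no $K$--regular extension. Suppose $t_1<T^+$. Estimate \eqref{lip}, maximal regularity in \eqref{s3}, and the transport equation show that $V$ is a strong solution on $(-\infty,t_1]$.

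We first extend $V$ as a strong solution to some $t_2>t_1$, with $\ep$ fixed. Consider pairs $(\cK^\sharp,\vU^\sharp)$ in a large ball of $\mathbb E(t_1-1,t_2)$ that satisfy the boundary conditions and agree with $(\cK,\vU)$ for $t\le t_1$. They form a convex compact subset of $C(C^1)$. Given such a pair, solve the continuity equation for $r$ and the ordinary differential equation for $y$. Then solve \eqref{s2} and \eqref{s3} as linear parabolic equations, with the coefficients and all terms without time derivatives or second derivatives evaluated at $(r,\cK^\sharp,\vU^\sharp,y)$. For small $t_2-t_1$, the coefficients stay $O(\ep)$--close to constants and the other terms are bounded in $L^\infty(L^5)$, hence small in $L^6(t_1,t_2;L^5)$. By maximal regularity the set is mapped into itself. The map is continuous, by uniqueness for the linear problems, and Schauder's theorem gives the extension.

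It remains to see that the extension is $K$--regular for a short time. The bound \eqref{R1} persists by continuity. So do the bounds on $\hat\Phi$ and $\partial_t\hat\Phi$, by \eqref{aux} and Lemma \ref{bound}. Next apply \eqref{raw} to $W=V(\cdot-\ell)$ on $[t_1,t_2]$, allowing constants to depend on $\ep$ and $V$. Here $\nabla\vU$ and $\nabla\Theta$ are bounded, $\|\sigma\|_5=O(\ell)$, and
\[
\int_\Omega|R_sD_t\Theta|\le C\big(\|\sigma\|_5^2+\|\tau\|_2\|\tau\|_6\big)\|D_t\Theta\|_5 .
\]
Therefore
\[
\cE(t)+c\int_{t_1}^t\cD\le\cE(t_1)+\int_{t_1}^tk_1(\cE+\ell^2),
\]
with an integrable function $k_1$ independent of $\ell$. Hence $\cE\le(\mathcal J+1)\ell^2$ slightly beyond $t_1$, and \eqref{R2} persists. We also get $\partial_t\vU,\partial_t\cT\in L^2(W^{1,2})$. The right--hand side of \eqref{ddK} is then in $L^2(L^2)$; for its first term, note that both factors are in $L^6(L^5)$. Thus $\partial_t\cK\in L^2(W^{2,2})\subset L^2(L^\infty)$, so $b\in L^2(t_1,t_2)$ and \eqref{R3} persists too. This contradicts maximality, and $t_1=T^+$.
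\end{proof}

\section{Tracking property for the synchronized system}\label{S7}

We now prove Theorem \ref{main}. Let $V$ be given by Proposition \ref{shadow}, with $\lambda$ chosen below. Write $\wt\cE=\cE(\wt W|V)$ and $\wt\cN=\wt\cE+\cN$. Let $\wt Z$ and $Z$ belong to the pairs $(\wt W,V)$ and $(W,V)$. By \eqref{data}, $\wt\cN(0)+\fm^2\le C(M)$. By \eqref{norms}, the left--hand side of \eqref{track} is at most $C\wt\cN^{1/2}$ whenever $\wt\cN$ is bounded independently of $\ep$.

With $\mathcal I=\one_{t<T}\operatorname{diag}(\Lambda I_\delta,\Lambda'I_\delta)\ge0$, the difference of the forces is
\[
\wt\Phi-\hat\Phi=-\mathcal I\wt Z+\Phi_0,\qquad\Phi_0=\mathcal IZ-\hat\Phi,\qquad\|\Phi_0\|_2\le C(M)(\Lambda+\lambda)\cN^{\frac12}+o(1)\cD^{\frac12},
\]
where $\cD$ refers to $(W,V)$. Let $t_0\ge0$ be an integer, and suppose that $\wt\cN(t_0)$ is bounded independently of $\ep$. Since $\langle\mathcal I\wt Z,\wt Z\rangle\ge0$, Lemma \ref{rel} gives
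\begin{equation}\label{crude}
\sup_{[t_0,t_0+1]}\wt\cN+\int_{t_0}^{t_0+1}\big(\cD+\|\wt Z\|_2^2\big)\le C(M,\Lambda,\lambda)\,\wt\cN(t_0),
\end{equation}
with the interval cut at $T^+$ if necessary.

Thus, along any sequence $\ep_n\to0$, Proposition \ref{lim} applies to $(\wt W_n,V_n)$ on subintervals starting at $t_{0,n}$, with $a_n^2=\wt\cN_n(t_{0,n})$. We may assume that $T_n-t_{0,n}\to T'\in[-\infty,\infty]$ and $\cN_n(t_{0,n})/a_n^2\to\rho\in[0,1]$. Then $|z(0)|^2\le1-\rho$ and $m_0=\lim\fm_n/a_n$. By \eqref{int}, $\langle I_\delta v,v\rangle\ge\|v\|_2^2-\delta^2\|v\|_{1,2}^2$. The strong convergence of $\wt Z_n/a_n$ and \eqref{decay} now yield, for small $c_\star$,
\begin{equation}\label{power}
\langle\Xi,z\rangle\le-\one_{t<T'}\big(\Lambda\|\vw_0\|_2^2+\Lambda'\|\tau_0\|_2^2\big)+c_0\|\nabla z\|_2^2+C(M)(\Lambda+\lambda)\sqrt\rho\,e^{-\lambda t/2}|z| .
\end{equation}

\subsection{Velocity and temperature measurements}

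Let $\Lambda'=\Lambda$ and take $\lambda=\Lambda$. Use \eqref{en} with $z_\#=z_V$. By Proposition \ref{shadow}, $\int k\le C(M)$. For some $0<c_4\le\frac12$ we get
\[
\ddt|z|^2\le(k-c_4\Lambda\one_{t<T'})|z|^2+C(M)\Lambda e^{-\Lambda t/2}|z| .
\]
Hence $|z(L)|^2\le C(M)\exp(-c_4\Lambda\min\{L,(T')^+\})$. We combine this with \eqref{ends} and \eqref{decay}, and argue by contradiction as before. For small $\ep$ and $t_0\le t\le t_0+1$ we obtain
\begin{equation}\label{iter}
\wt\cN(t)\le C_2\Big(e^{-c_4\Lambda|[t_0,t]\cap[0,T]|}\,\wt\cN(t_0)+\fm^2\Big).
\end{equation}
Here $C_2=C_2(M)$ depends neither on $\Lambda$ nor on the assumed bound for $\wt\cN(t_0)$. That bound affects only the threshold for $\ep$.

Choose $\Lambda_0(M)$ so that $e^{c_4\Lambda_0/2}\ge\max\{2,C_2\}$. By induction, for integers $t_0\le T$,
\[
\wt\cN(t_0)\le e^{-c_4\Lambda t_0/2}\,\wt\cN(0)+2C_2\fm^2\le C(M).
\]
This supplies the bound assumed in \eqref{iter} during the observation period and, after one more step, at the first integer time after $T$. From then on $\wt W$ is unforced, and Lemma \ref{bound} keeps $\wt\cN$ below a constant $C(M)$. So \eqref{iter} can be iterated on all of $[0,T^+)$, and
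\[
\wt\cN(t)\le C(M)e^{C(M)(t-T)^+}\big(e^{-c_4\Lambda\min\{t,T\}/2}+\fm^2\big).
\]
This proves (i), for any $c_\star\le c_4/4$.

\subsection{Velocity measurements alone}

Let $\Lambda'=0$, and fix $\lambda=\max\{1,2\log C_1\}$. Then $K$ depends on $M$ only, and \eqref{R1} gives $\|\nabla z_V\|_2\le C(M)$ at all times. By \eqref{lady} and Poincar\'e's inequality,
\[
|\fb(\vw_0,z_V,z)|\le C(M)\|\vw_0\|_2^{\frac12}\|\nabla z\|_2^{\frac32}\le c_0\|\nabla z\|_2^2+C(M)\|\vw_0\|_2^2 .
\]
For $\Lambda\ge\Lambda_0(M)$, the last term is absorbed by the nudging. On intervals $[t_0,t_0+1]\subset[0,T)$, relations \eqref{en0} and \eqref{power} therefore give
\[
\ddt|z|^2+2c_5|z|^2\le C(M,\Lambda)\rho,\qquad\text{hence}\qquad|z(1)|^2\le e^{-2c_5}(1-\rho)+C(M,\Lambda)\rho ,
\]
for some $0<c_5\le\frac14$. By \eqref{ends} and contradiction, for small $\ep$,
\[
\wt\cE(t_0+1)\le e^{-c_5}\,\wt\cE(t_0)+C(M,\Lambda)\big(\cN(t_0)+\fm^2\big).
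\]
The constants again do not depend on the assumed bound for $\wt\cN(t_0)$. Since $\cN(t)\le C(M)e^{-t/2}$, induction gives $\wt\cN(t_0)\le C(M,\Lambda)(e^{-c_5t_0}+\fm^2)$ for all integers $t_0<T$. At intermediate times, and after $T$, we iterate \eqref{crude}; Lemma \ref{bound} supplies the required bound as above. This proves (ii), for any $c_\star\le c_5/2$, and completes the proof of Theorem \ref{main}. \qed

\begin{Remark}\label{sharp}
In (i) it is necessary that $\ep_0\le C(M)/\Lambda$. Take $\vt_B=0$ and $T=\infty$. Observe the hydrostatic state $V=(r,\bt,0)$ given by $\nabla p(r,\bt)=\ep r\nabla F$ and $\fint r=\br$. Start the synchronized system from $(r+\ep\sigma_1,\bt,0)$, where $\sigma_1\ne0$ is smooth and has zero mean. For the pair $(\wt W,V)$, inequality \eqref{raw} shows that $\cE$ does not increase, whatever $\Lambda$ and $\delta$ are. Testing the continuity equation with $\sigma_1$ gives $|\langle\sigma(t)-\sigma_1,\sigma_1\rangle|\le C(\sigma_1)t/\ep$. So the density error stays above a fixed positive number for $t\le c(\sigma_1)\ep$. This is compatible with \eqref{track} only if $\Lambda\ep$ is bounded.
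\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{AOT} A.~Azouani, E.~Olson, E.~S.~Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.} 24 (2014), 277--304.

\bibitem{BP} A.~Biswas, R.~Price. Continuous data assimilation for the three-dimensional Navier--Stokes equations. \emph{SIAM J. Math. Anal.} 53 (2021), 6697--6723.

\bibitem{BDG} D.~Bresch, B.~Desjardins, D.~G\'erard-Varet. Rotating fluids in a cylinder. \emph{Discrete Contin. Dyn. Syst.} 11 (2004), 47--82.

\bibitem{BCD} E.~Bru\`e, M.~Colombo, C.~De Lellis. Positive solutions of transport equations and classical nonuniqueness of characteristic curves. \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1055--1090.

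\bibitem{CF} N.~Chaudhuri, E.~Feireisl. Navier--Stokes--Fourier system with Dirichlet boundary conditions. \emph{Appl. Anal.} 101 (2022), 4076--4094.

\bibitem{DHP} R.~Denk, M.~Hieber, J.~Pr\"uss. Optimal $L^p$--$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{DGLM} B.~Desjardins, E.~Grenier, P.-L.~Lions, N.~Masmoudi. Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions. \emph{J. Math. Pures Appl.} 78 (1999), 461--471.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FF} F.~Fanelli, E.~Feireisl. On the Rayleigh--B\'enard convection problem for rotating fluids. arXiv:2508.02933.

\bibitem{FJT} A.~Farhat, M.~S.~Jolly, E.~S.~Titi. Continuous data assimilation for the 2D B\'enard convection through velocity measurements alone. \emph{Phys. D} 303 (2015), 59--66.

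\bibitem{F} E.~Feireisl. Data assimilation for the barotropic Navier--Stokes system. arXiv:2603.20440.

\bibitem{FGS} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda. On a system of equations arising in meteorology: Well-posedness and data assimilation. arXiv:2602.02328.

\bibitem{FN} E.~Feireisl, W.~Neves. Continuous data assimilation applied to the Rayleigh--B\'enard problem for compressible fluid flows. arXiv:2510.20316.

\bibitem{FNws} E.~Feireisl, A.~Novotn\'y. Weak--strong uniqueness property for the full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.

\bibitem{FNbook} E.~Feireisl, A.~Novotn\'y. \emph{Singular limits in thermodynamics of viscous fluids}. Second edition, Birkh\"auser, 2017.

\bibitem{Galdi} G.~P.~Galdi. \emph{An introduction to the mathematical theory of the Navier--Stokes equations}. Second edition, Springer, 2011.

\bibitem{GHH} M.~Gei{\ss}ert, H.~Heck, M.~Hieber. On the equation ${\rm div}\,u=g$ and Bogovskii's operator in Sobolev spaces of negative order. \emph{Oper. Theory Adv. Appl.} 168 (2006), 113--121.

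\bibitem{HA} J.~E.~Hoke, R.~A.~Anthes. The initialization of numerical models by a dynamic-initialization technique. \emph{Mon. Weather Rev.} 104 (1976), 1551--1556.

\bibitem{JM} N.~Jiang, N.~Masmoudi. Boundary layers and incompressible Navier--Stokes--Fourier limit of the Boltzmann equation in bounded domain (I). arXiv:1510.02977.

\end{thebibliography}

\end{document}
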